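\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\B{\mathcal{B}}
\def\cN{\mathcal{N}}
\def\cM{\mathcal{M}}
\def\bX{\mathbf{X}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\til}{\widetilde}
\newcommand{\capa}{\operatorname{Cap}}
\newcommand{\lowdim}{\underline{\dim}_M}
\newcommand{\updim}{\overline{\dim}_M}

\begin{document}

\title{Sharp bounds for the Minkowski dimension of\\ L\'evy processes with drift}
\author{Claude}
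\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charmoy, Peres and Sousi showed that if $X$ is Brownian motion and $f$ is c\`adl\`ag, then the image of a set under $X+f$ has Minkowski dimension at least that of its images under $X$ and under $f$. We extend this to every L\'evy process $X$ in $\R^d$ and every bounded $f$, with an explicit loss $\Delta(X)$. For the lower Minkowski dimension and for the Hausdorff dimension this loss is optimal for each $X$. It vanishes if and only if the characteristic exponent satisfies a weak sector condition, and in particular for all symmetric processes. Using Freiman's theorem, we show that its largest value over all L\'evy processes in $\R^d$ is $2-2^{1-d}$. The Minkowski dimension of the graph obeys parallel results, with largest loss $1-2^{-d}$.
\newline
MSC 2020 \emph{subject classifications.} Primary 60G51; Secondary 60G17, 28A80, 11P70.
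\end{abstract}

\section{Introduction}

Throughout, $(X_t)$ is a L\'evy process in $\R^d$ with c\`adl\`ag paths and exponent $\Psi$, so that $\E e^{i\xi\cdot X_t}=e^{-t\Psi(\xi)}$. The drift is a bounded function $f:[0,1]\to\R^d$, and $A$ is a non-empty subset of $[0,1]$. Neither is assumed to be measurable. We write $G_A(h)=\{(t,h(t)):t\in A\}$.

For a Brownian motion $B$ and a c\`adl\`ag drift, Charmoy, Peres and Sousi~\cite{CPS} proved that almost surely
\begin{equation}\label{eq:cps}
\dim (B+f)(A)\geq\max\{\dim B(A),\dim f(A)\},
\end{equation}
where $\dim$ is the upper or the lower Minkowski dimension, and that the same is true of graphs. Their proof uses Gaussian estimates and the isoperimetric inequality for the Wiener sausage~\cite{PSiso}. The example $X_t=t$, $f(t)=-t$ shows that~\eqref{eq:cps} does not hold for all L\'evy processes. In this paper we determine the processes for which it holds, and the amount by which it can fail for the others.

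We use the definition of Minkowski dimension by grid cubes.

\begin{definition}
An \emph{$\epsilon$-cube} is a set $Q=x_Q+[0,\epsilon)^d$ with $x_Q\in\epsilon\Z^d$. Let $N(E,\epsilon)$ count the $\epsilon$-cubes that meet a bounded set $E$. Then $\updim E$ and $\lowdim E$ are the upper and lower limits of $\log N(E,\epsilon)/\log\epsilon^{-1}$ as $\epsilon\to0$.
\end{definition}

The 0-1 law of~\cite{CPS} already covers L\'evy processes with c\`adl\`ag drift. As a first step we remove the regularity assumption.

\begin{theorem}\label{thm:constant}
For all $X$, $f$ and $A$, the upper and lower Minkowski dimensions of $(X+f)(A)$ and of $G_A(X+f)$ are almost surely constant.
\end{theorem}

The correction to~\eqref{eq:cps} is expressed through the laws of the single variables $X_t$.

\begin{definition}
For a set of times $J$, let
\[
M_X(J,\epsilon)=\sum_{Q}\ \sup_{t\in J}\P(X_t\in Q),
\]
where the sum is over all $\epsilon$-cubes. We set
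\[
\Delta(X)=\limsup_{\epsilon\to0}\frac{\log M_X([0,1],\epsilon)}{\log\epsilon^{-1}}
\quad\text{and}\quad
\Delta_G(X)=\limsup_{\epsilon\to0}\frac{\log M_X([0,\epsilon],\epsilon)}{\log\epsilon^{-1}}.
\]
\end{definition}

Informally, $M_X(J,\epsilon)$ is the number of times $t\in J$ that can be told apart by observing $X_t$ with precision $\epsilon$. Sums of this form are known in information theory from the work of Shtarkov~\cite{Shtarkov}.

\begin{theorem}\label{thm:main}
Let $\dim$ denote either $\updim$ or $\lowdim$. For all $X$, $f$ and $A$, almost surely
\begin{align*}
\dim (X+f)(A)&\geq\max\{\dim X(A),\dim f(A)\}-\Delta(X),\\
\dim G_A(X+f)&\geq\max\{\dim G_A(X),\dim G_A(f)\}-\Delta_G(X).
\end{align*}
\end{theorem}

Theorems~\ref{thm:constant} and~\ref{thm:main} are proved in Sections~\ref{sec:01} and~\ref{sec:lower}. In Section~\ref{sec:optimal} we show that the two constants are attained for every process.

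\begin{theorem}\label{thm:optimal}
Let $X$ be any L\'evy process in $\R^d$.
\begin{itemize}
\item[(a)] There are a compact set $A$ and a continuous $f$ such that
\[
f(A)=[0,1]^d\quad\text{and}\quad\lowdim(X+f)(A)=d-\Delta(X)\ \text{ a.s.}
\]
For another such pair, $\lowdim G_A(f)=d$ and $\lowdim G_A(X+f)=d-\Delta_G(X)$ a.s.
\item[(b)] Regard $X$ as a process in $\R^{2d+1}$ by appending zero coordinates. There are a compact set $A$ and a continuous $f:[0,1]\to\R^{2d+1}$ such that $\updim(X+f)(A)=\updim f(A)-\Delta(X)$ a.s. The same holds for graphs with $\Delta_G(X)$.
\end{itemize}
\end{theorem}

The next theorem, proved in Section~\ref{sec:sector}, identifies the processes that satisfy~\eqref{eq:cps} as it stands.

\begin{theorem}\label{thm:sector}
Let $\dim$ denote either $\updim$ or $\lowdim$. For a L\'evy process $X$ in $\R^d$ the following are equivalent.
\begin{itemize}
\item[(i)] For all $f$ and $A$, a.s.\ $\dim(X+f)(A)\geq\max\{\dim X(A),\dim f(A)\}$.
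\item[(ii)] $\Delta(X)=0$.
\item[(iii)] For every $\eta>0$ there is $C$ such that for all $\xi\in\R^d$
\[
|\operatorname{Im}\Psi(\xi)|\leq C(1+|\xi|)^{\eta}\,\bigl(1+\operatorname{Re}\Psi(\xi)\bigr).
\]
\end{itemize}
The equivalence remains true with graphs in (i), with $\Delta_G(X)$ in (ii), and with $1+|\xi|+\operatorname{Re}\Psi(\xi)$ as the last factor in (iii).
\end{theorem}

\begin{remark}
Condition (iii) holds for all symmetric L\'evy processes, for those with a non-degenerate Gaussian part, and for strictly stable processes of index $\alpha\neq1$. The version for graphs also holds for all stable processes and all processes of bounded variation.
\end{remark}

Cancelling a linear drift costs at most one dimension. For $d\geq2$ a L\'evy process can lose more than that, and we find the exact maximum.

\begin{theorem}\label{thm:universal}
Every L\'evy process in $\R^d$ satisfies
\[
\Delta(X)\leq2-2^{1-d}\quad\text{and}\quad\Delta_G(X)\leq1-2^{-d}.
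\]
For each $d\geq1$ there is a process for which both are equalities.
\end{theorem}

We prove the bounds in Section~\ref{sec:universal} and construct the extremal process in Section~\ref{sec:example}. The estimates of Section~\ref{sec:lower} apply to Hausdorff dimension as well.

\begin{corollary}\label{cor:hausdorff}
If $f$ and $A$ are Borel, then almost surely
\[
\dim_H(X+f)(A)\geq\max\{\dim_HX(A),\dim_Hf(A)\}-\Delta(X),
\]
and for each $X$ the constant $\Delta(X)$ is the smallest possible.
\end{corollary}

For instance, if a Borel function maps a Borel set $A$ onto the unit square, then adding a planar L\'evy process leaves an image of Hausdorff dimension at least $1/2$, and the value $1/2$ occurs.

\begin{remark}
Suppose that $\Delta(X)>0$ and that the drift must take values in the original space $\R^d$. Then the best constant for the \emph{upper} Minkowski dimension lies in $(0,\Delta(X)]$ by Theorems~\ref{thm:main} and~\ref{thm:sector}. We do not determine it, nor its counterpart for graphs.
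\end{remark}

{\bf Related results.} For a general L\'evy process and $f=0$, the Hausdorff dimension of the image was found by Khoshnevisan and Xiao~\cite{KX}, and its upper Minkowski and packing dimensions by Khoshnevisan, Schilling and Xiao~\cite{KSX}. Falconer~\cite{Falconer} developed a capacity approach to Minkowski dimensions of projections and fractional Brownian images. In the presence of a drift, the Hausdorff analogue of~\eqref{eq:cps} is due to Peres and Sousi~\cite{PS01}. Exact formulas are known for the Hausdorff dimension when $X$ is fractional Brownian motion~\cite{PSfbm} or an isotropic stable process~\cite{KP}, and for the packing dimension for a wide class of Gaussian fields~\cite{Balka}. These results with drift rely on the form of the transition densities. Here $X$ need not have densities, symmetry or scaling.

\section{A 0-1 law}\label{sec:01}

We derive Theorem~\ref{thm:constant} from a comparison between box counts and capacities, which is also the basic tool of the next two sections.

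We write $|x|$ for the Euclidean norm, $|x|_\infty$ for the maximum norm, $R=\operatorname{Re}\Psi$ and $I=\operatorname{Im}\Psi$. For an $\epsilon$-cube $Q$ let $3Q=x_Q+[-\epsilon,2\epsilon)^d$. The letters $c,C$ denote positive constants that may change from line to line. We often use the bound $N(E+F,\epsilon)\leq2^dN(E,\epsilon)N(F,\epsilon)$.

For $Z=X+f$ we define
\[
\capa_Z(A,\epsilon)=\Bigl(\inf_\mu\iint\P(|Z_t-Z_s|_\infty\leq\epsilon)\,\mu(ds)\mu(dt)\Bigr)^{-1},
\qquad
\cN_Z(A,\epsilon)=\sup_F\E N(Z(F),\epsilon).
\]
Here $\mu$ ranges over finitely supported probability measures on $A$, and $F$ over finite subsets of $A$.

\begin{proposition}\label{pro:cap}
We have $\capa_Z(A,\epsilon)\leq\cN_Z(A,\epsilon)\leq2\cdot3^d\capa_Z(A,\epsilon)<\infty$. Almost surely, for all large $k$,
\[
k^{-2}\capa_Z(A,2^{-k})\leq N(Z(A),2^{-k})\leq k^2\capa_Z(A,2^{-k}).
\]
\end{proposition}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:constant}}]
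By the proposition, the two dimensions of $Z(A)$ are a.s.\ the upper and lower limits of $\log\cN_Z(A,2^{-k})/\log2^k$. The graph is the image of $A$ under the L\'evy process $(t,X_t)$ with drift $(0,f)$.
\end{proof}

The proposition rests on a classical first entrance argument; compare~\cite{BPP} and, for $f=0$, \cite{KSX}.

\begin{lemma}\label{lem:cap}
Let $Z_1,\dots,Z_n$ be random vectors in $\R^d$ such that $Z_j-Z_i$ is independent of $(Z_1,\dots,Z_i)$ for $i\leq j$. Put $N=N(\{Z_1,\dots,Z_n\},\epsilon)$ and $k_{ij}=\P(|Z_i-Z_j|_\infty\leq\epsilon)$. Let $\mathcal E$ be the minimum of $\sum_{i,j}\mu_i\mu_jk_{ij}$ over probability vectors $\mu$. Then
\[
\E[1/N]\leq\mathcal E\quad\text{and}\quad1/\mathcal E\leq\E N\leq2\cdot3^d/\mathcal E.
\]
\end{lemma}

\begin{proof}[{\bf Proof}]
By Cauchy--Schwarz, for every $\mu$,
\[
\frac1N\leq\sum_Q\mu\{i:Z_i\in Q\}^2\leq\sum_{i,j}\mu_i\mu_j\mathbf 1(|Z_i-Z_j|_\infty\leq\epsilon).
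\]
This gives the first inequality, and the second follows from Jensen's inequality.

Let $\tau_Q$ be the first index $i$ with $Z_i\in Q$, and put $\sigma_i=\sum_Q\P(\tau_Q=i)$, so that $\sum_i\sigma_i=\E N$. For each $j$,
\[
3^d=\sum_Q\P(Z_j\in3Q)\geq\sum_Q\sum_{i\leq j}\P(\tau_Q=i,\ |Z_j-Z_i|_\infty\leq\epsilon)=\sum_{i\leq j}\sigma_ik_{ij}.
\]
Taking $\mu=\sigma/\E N$ yields $\mathcal E\leq2\cdot3^d/\E N$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{pro:cap}}]
The comparison of $\capa_Z$ and $\cN_Z$ follows from the lemma. For each ball $U$ with rational centre and radius, take a countable dense subset of $A\cap f^{-1}(U)$, and add the countably many points of $A\cap f^{-1}(U)$ that are isolated from the right in that set. Let $D$ be the union of these sets. For each $t\in A$ there are $t_n\in D$ with $t_n\geq t$, $t_n\to t$ and $f(t_n)\to f(t)$. Since $X$ is right continuous, $Z(D)$ is dense in $Z(A)$, and so
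\[
N(Z(A),\epsilon)\leq3^dN(Z(D),\epsilon).
\]
The right side is a finite random variable, so the first inequality of Lemma~\ref{lem:cap} shows that $\capa_Z(A,\epsilon)<\infty$. Its mean is at most $3^d\cN_Z(A,\epsilon)$. Markov's inequality and the Borel--Cantelli lemma now give the almost sure upper bound. For the lower bound, apply them to $1/N(Z(F_k),2^{-k})$, where $F_k\subseteq A$ is finite and has at least half the capacity of $A$ at scale $2^{-k}$.
\end{proof}

\section{Dimension of the image and the graph of $X+f$}\label{sec:lower}

This section contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:hausdorff}. Let $X'$ be an independent copy of $X$, and let $\til X=X-X'$, a L\'evy process with exponent $2R$.

\begin{proposition}\label{pro:lower}
There is $c=c(d)$ such that if $A$ lies in an interval of length $T$, then
\[
\cN_{X+f}(A,\epsilon)\geq\frac{c\,N(f(A),\epsilon)}{M_X([0,T],\epsilon)}
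\quad\text{and}\quad
\cN_{X+f}(A,\epsilon)\geq c\,\cN_{\til X}(A,\epsilon)\geq\frac{c^2\,\cN_X(A,\epsilon)}{M_X([0,T],\epsilon)}.
\]
\end{proposition}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
For the image, take $T=1$ and use Proposition~\ref{pro:cap}. For the graph, note that $N(G_A(h),\epsilon)=\sum_JN(h(A\cap J),\epsilon)$ for any function $h$, where $J$ runs over the intervals $[j\epsilon,(j+1)\epsilon)$. Apply Proposition~\ref{pro:lower} with $T=\epsilon$ to each non-empty $A\cap J$, sum over $J$, and use Proposition~\ref{pro:cap} again.
\end{proof}

We will need the probability density $\phi(x)=\prod_{i}(1-\cos x_i)/(\pi x_i^2)$, whose Fourier transform is $\hat\phi(\xi)=\prod_i(1-|\xi_i|)^+$. Let $V$ be a random vector with characteristic function $\chi$. Integrating $\phi((V-y)/\epsilon)$ and $\hat\phi(V/\epsilon)$ gives Esseen's inequalities
\begin{align}
\sup_y\P(|V-y|_\infty\leq\epsilon)&\leq C\epsilon^d\int_{|\xi|_\infty\leq1/\epsilon}|\chi(\xi)|\,d\xi,\label{eq:ess1}\\
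\P(|V|_\infty\leq\epsilon)&\geq c\,\epsilon^d\int_{|\xi|_\infty\leq1/\epsilon}\chi(\xi)\,d\xi\qquad\text{if }\chi\geq0.\label{eq:ess2}
\end{align}

\begin{proof}[{\bf Proof of Proposition~\ref{pro:lower}}]
Put $Z=X+f$ and $p_Q=\sup_{t\leq T}\P(X_t\in Q)$. For $s\leq t$ in $A$,
\[
\P(|Z_t-Z_s|_\infty\leq\epsilon)\leq\sum_Qp_Q\,\mathbf 1\bigl(f(t)\in f(s)-3Q\bigr).
\]
The set $f(s)-3Q$ meets at most $4^d$ cubes. Integrating first in $t$, we get
\begin{equation}\label{eq:energy}
\iint\P(|Z_t-Z_s|_\infty\leq\epsilon)\,\mu(ds)\mu(dt)\leq2\cdot4^dM_X([0,T],\epsilon)\max_Q\mu(f^{-1}(Q)).
\end{equation}
Let $\mu$ be uniform on $N(f(A),\epsilon)$ points of $A$ whose images under $f$ lie in distinct cubes. Then Proposition~\ref{pro:cap} gives the first inequality. To get the last one, apply the first to a finite subset of $A$ with $f=-X'$, and average over $X'$.

For $a>0$ the Fourier transform of $e^{-a|t|}$ is $2a/(a^2+u^2)$, which is at most twice that of $e^{-2a|t|}$. Hence, for every probability measure $\mu$ and every $\xi$,
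\begin{equation}\label{eq:double}
\iint e^{-|t-s|R(\xi)}\mu(ds)\mu(dt)\leq2\iint e^{-2|t-s|R(\xi)}\mu(ds)\mu(dt).
\end{equation}
Apply~\eqref{eq:ess1} to $X_t-X_s$, then~\eqref{eq:double}, and then~\eqref{eq:ess2} to $\til X_t-\til X_s$. This gives $\capa_Z(A,\epsilon)\geq c\capa_{\til X}(A,\epsilon)$, and the remaining inequality follows.
\end{proof}

\begin{remark}
The proposition also identifies the smallest value of $\dim(X+f)(A)$ over all drifts, for either Minkowski dimension. It is the a.s.\ value of $\dim\til X(A)$, and it is attained when $-f$ is a typical path of $X'$.
\end{remark}

For the corollary we use the following result of Khoshnevisan and Xiao.

\begin{theorem}[\cite{KX}]\label{thm:KX}
If $A$ is Borel, then $\dim_HX(A)$ is a.s.\ constant. If $X$ is symmetric, the constant is the supremum of those $u\in(0,d)$ for which some probability measure $\mu$ on $A$ satisfies
\[
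\int_{\R^d}\iint e^{-|t-s|\Psi(\xi)}\mu(ds)\mu(dt)\,|\xi|^{u-d}d\xi<\infty,
\]
where $\sup\varnothing=0$.
\end{theorem}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:hausdorff}}]
Let $0<v<\dim_Hf(A)$. The set $f(A)$ is analytic. By Frostman's lemma and measurable selection, there is a probability measure $\mu$ on $A$ with $\mu(f^{-1}(Q))\leq C\epsilon^v$ for all $\epsilon$ and all $\epsilon$-cubes $Q$. The proof of~\eqref{eq:energy} applies to this $\mu$, and shows that $\E\iint|Z_t-Z_s|^{-u}\mu(ds)\mu(dt)<\infty$ for $0<u<v-\Delta(X)$. Thus $\dim_HZ(A)\geq\dim_Hf(A)-\Delta(X)$ a.s. Taking $f=-X'$, we get $\dim_H\til X(A)\geq\dim_HX(A)-\Delta(X)$ a.s.

Next let $0<u<\dim_H\til X(A)$, and take the measure $\mu$ provided by Theorem~\ref{thm:KX} for $\til X$. The quantity $\E|\int e^{i\xi\cdot Z_t}\mu(dt)|^2$ is bounded by the left side of~\eqref{eq:double}. So the image of $\mu$ under $Z$ has finite $u$-energy a.s., and $\dim_HZ(A)\geq\dim_H\til X(A)$. Optimality follows from Theorem~\ref{thm:optimal}(a), since $\dim_H\leq\lowdim$.
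\end{proof}

\section{Optimality of the constants}\label{sec:optimal}

We now turn to Theorem~\ref{thm:optimal}, beginning with some elementary properties of $M_X$. Put $\ell=2d\log\epsilon^{-1}$ and $D_\epsilon=[-\ell,\ell]^d$.

\begin{claim}\label{cl:M}
\begin{itemize}
\item[(a)] $M_X(s+J,\epsilon)\leq2^dM_X(J,\epsilon)$ for all $s\geq0$.
\item[(b)] Let $X=Y+Y'$, where $Y'$ is a compound Poisson process of rate $\lambda$ independent of $Y$. If $t\in J\subseteq[0,T]$, then
\[
M_X(J,\epsilon)\leq2^d(1+\lambda T)M_Y(J,\epsilon)\quad\text{and}\quad\P(Y_t\in Q)\leq e^{\lambda T}\P(X_t\in Q).
\]
\item[(c)] We have $M_X([0,1],1)\leq C$ and, for $T\leq1$ and $\epsilon\leq1/2$,
\[
M_X([0,T],\epsilon)\leq C\sum_{Q\subseteq D_\epsilon}\sup_{t\leq T}\P(X_t\in Q).
\]
The constant depends only on the law of $X$, and only on $d$ if $\E|X_1|^2\leq1$.
\end{itemize}
\end{claim}

\begin{proof}[{\bf Proof}]
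A sum of two $\epsilon$-cubes is a union of $2^d$ such cubes. Hence $M_{Y+Y'}\leq2^dM_YM_{Y'}$ for any two independent processes. A process that is constant in time has $M=1$, which gives (a). In (b), $M_{Y'}$ is at most the expected number of values taken by $Y'$ on $[0,T]$, and $Y'$ vanishes on $[0,T]$ with probability $e^{-\lambda T}$.

For (c), let $Y'$ collect the jumps larger than $1$. Then $Y$ has exponential moments, and $\P(|Y_t|_\infty\geq r)\leq Ce^{-r}$ for $t\leq1$. (If $\E|X_1|^2\leq1$, then $\lambda\leq1$ and each coordinate satisfies $\E e^{\pm Y^i_t}\leq e^3$.) So $M_Y([0,1],1)\leq C$, and the cubes not contained in $D_\epsilon$ contribute at most $C\epsilon^{-d}e^{-\ell/2}=C$ to $M_Y([0,T],\epsilon)$. The sum in (c) is at least $1$, by taking $t=0$, so the result follows from (b).
\end{proof}

The next lemma shows that the first bound of Proposition~\ref{pro:lower} is attained at each scale, up to logarithmic factors. Let $\Lambda_\epsilon=\epsilon\Z^d\cap[0,1)^d$.

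\begin{lemma}\label{lem:onescale}
For $0<T\leq1$ and $\epsilon=2^{-k}\leq1/2$ there is an injective map $\tau:\Lambda_\epsilon\to[0,2T]$ such that
\[
\E N\bigl(\{X_{\tau(x)}+x:x\in\Lambda_\epsilon\},\epsilon\bigr)\leq\frac{Ck^{d+2}\epsilon^{-d}}{M_X([0,T],\epsilon)}.
\]
\end{lemma}

\begin{proof}[{\bf Proof}]
List the numbers $\sup_{t\leq T}\P(X_t\in Q)$, for $Q\subseteq D_\epsilon$, as $p_1\geq p_2\geq\cdots$. There are at most $C\epsilon^{-2d}$ of them, so $\sum_ip_i\leq Ck\max_iip_i$. By Claim~\ref{cl:M}(c), some $n$ satisfies
\[
np_n\geq cM_X([0,T],\epsilon)/k.
\]
Let $S$ consist of the first $n$ cubes. For $Q\in S$ choose $t_Q\leq T$ with $q_Q:=\P(X_{t_Q}\in Q)\geq p_n/2$, and put $Z_Q=X_{t_Q}-x_Q$.

If $t_Q\leq t_{Q'}$, then by independence of increments
\[
\P(X_{t_Q}\in Q,\ X_{t_{Q'}}\in Q')\leq q_Q\,\P(|Z_Q-Z_{Q'}|_\infty\leq\epsilon).
\]
For a probability vector $\mu$ on $S$, the variable $\sum_Q\mu_Qq_Q^{-1}\mathbf 1(X_{t_Q}\in Q)$ has mean $1$, and hence second moment at least $1$. It follows that
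\[
\sum_{Q,Q'}\mu_Q\mu_{Q'}\P(|Z_Q-Z_{Q'}|_\infty\leq\epsilon)\geq p_n/2.
\]
Ordering $S$ by the times $t_Q$, we get $\E N(\{Z_Q:Q\in S\},\epsilon)\leq C/p_n$ from Lemma~\ref{lem:cap}.

If $y$ is uniform on $\epsilon\Z^d\cap[-\ell-1,\ell+1]^d$, then a given $x\in\Lambda_\epsilon$ lies in $\{y-x_Q:Q\in S\}$ with probability at least $cn(\epsilon/k)^d$. Taking independent copies of $y$ and a union bound, we can cover $\Lambda_\epsilon$ by at most $Ck^{d+1}\epsilon^{-d}/n$ such sets. For each $x$ fix one representation $x=y-x_Q$ from this cover, and set $\tau(x)=t_Q$. Then $X_{\tau(x)}+x=y+Z_Q$, so the expected count is at most $Ck^{d+1}\epsilon^{-d}/(np_n)$, as required. Finally we increase the times slightly to make them distinct. By right continuity this costs only a constant factor.
\end{proof}

We treat images and graphs together. In the \emph{image case} let $\bX_t=X_t$ and $\delta=\Delta(X)$. In the \emph{graph case} let $\bX_t=(t,X_t)$ and $\delta=\Delta_G(X)$, and identify $x\in\R^d$ with $(0,x)$. In both cases the set of interest is $(\bX+f)(A)$.

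\begin{claim}\label{cl:block}
For each $\eta\in(0,1)$ there are arbitrarily small $\epsilon=2^{-k}$ and injective maps $\tau:\Lambda_\epsilon\to[0,\epsilon^\eta]$ such that the set $\Gamma=\{\bX_{\tau(x)}+x:x\in\Lambda_\epsilon\}$ satisfies
\[
\E N(\Gamma,\epsilon)\leq\epsilon^{-d+\delta-2\eta}.
\]
In the graph case we also have $\tau\leq2\epsilon$.
\end{claim}

\begin{proof}[{\bf Proof}]
Since $M_X(J,\epsilon)\leq3^dM_X(J,\epsilon')$ for $\epsilon\leq\epsilon'\leq2\epsilon$, the upper limit defining $\delta$ can be taken along powers of $2$. In the graph case apply Lemma~\ref{lem:onescale} with $T=\epsilon$. In the image case take $T=\epsilon^\eta/2$, and note that $M_X([0,T],\epsilon)\geq cTM_X([0,1],\epsilon)$ by Claim~\ref{cl:M}(a).
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:optimal}(a)}]
Let $\Sigma=(\{0,1\}^d)^{\N}$, and let $\pi(\omega)=\sum_{i\geq1}\omega_i2^{-i}$, a continuous map of $\Sigma$ onto $[0,1]^d$. Start with $\epsilon_0=T_1=1/2$. Given $\epsilon_{n-1}$ and $T_n$, use Claim~\ref{cl:block} with $\eta=1/(n+1)$ to choose $\epsilon_n<\epsilon_{n-1}^n$ and $\tau_n:\Lambda_{\epsilon_n}\to[0,T_n]$. Let $\pi_n(\omega)\in\Lambda_{\epsilon_n}$ be the partial sum of $\pi(\omega)$ over $2^{-i}\geq\epsilon_n$, and put
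\[
t_n(\omega)=\sum_{m\leq n}\tau_m(\pi_m(\omega)).
\]
Then choose $T_{n+1}\leq T_n/2$ so small that distinct values of $\tau_n$ differ by more than $2T_{n+1}$, and that with probability at least $1-2^{-n}$
\begin{equation}\label{eq:freeze}
|\bX_{s+u}-\bX_s|\leq\epsilon_n\quad\text{for all }s\in t_n(\Sigma)\text{ and }0\leq u\leq2T_{n+1}.
\end{equation}
This is possible because $t_n(\Sigma)$ is finite.

The limit $t=\lim t_n$ is a continuous map from $\Sigma$ to $[0,1]$ with $0\leq t-t_n\leq2T_{n+1}$. It is injective: for $\omega\neq\omega'$, consider the first $n$ with $\pi_n(\omega)\neq\pi_n(\omega')$. So $A=t(\Sigma)$ is compact, and $f=\pi\circ t^{-1}$ is continuous and maps $A$ onto $[0,1]^d$. We extend $f$ continuously to $[0,1]$.

When~\eqref{eq:freeze} holds,
\[
N((\bX+f)(A),\epsilon_n)\leq C\sum_{s\in t_{n-1}(\Sigma)}N\bigl(\{\bX_{s+\tau_n(x)}-\bX_s+x:x\in\Lambda_{\epsilon_n}\},\epsilon_n\bigr).
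\]
The sum has at most $\epsilon_{n-1}^{-d}\leq\epsilon_n^{-d/n}$ terms, each with mean at most $\epsilon_n^{-d+\delta-2/n}$. Since $\sum_n\epsilon_n^{1/n}<\infty$, the sum is a.s.\ at most $\epsilon_n^{-d+\delta-(d+3)/n}$ for all large $n$. Hence $\lowdim(\bX+f)(A)\leq d-\delta$. As $\lowdim G_A(f)\geq\lowdim f(A)=d$, Theorem~\ref{thm:main} gives the stated equalities.
\end{proof}

For the upper dimension all scales have to be controlled, and we place the blocks side by side instead of nesting them. By removing the large jumps and applying Doob's inequality, we have for $T\leq1$
\begin{equation}\label{eq:small}
\P\Bigl(\sup_{t\leq T}|\bX_t|>T^{1/3}\Bigr)\leq CT^{1/3}.
\end{equation}

\begin{claim}\label{cl:glue}
Let $s,s',C>0$ and $\epsilon_n\to0$. Suppose that for each $n\geq1$ there are a finite set $F_n\subseteq[0,4^{-n}]$ and a function $f_n$ on $F_n$ with $|f_n|_\infty\leq4^{-n}$ and $N(f_n(F_n),\epsilon_n)\geq\epsilon_n^{-s+o(1)}$. Suppose also that with probability at least $1-2^{-n}$
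\[
N((\bX+f_n)(F_n),r)\leq Cr^{-s'}\quad\text{for all }r\leq1.
\]
Then there are a compact $A$ and a continuous $f$ with $\updim f(A)\geq s$ and $\updim(\bX+f)(A)\leq s'$ a.s.
\end{claim}

\begin{proof}[{\bf Proof}]
Let $A=\{0\}\cup\bigcup_n(4^{-n}+F_n)$. Put $f(0)=0$ and $f(4^{-n}+t)=f_n(t)$, and extend $f$ continuously. Clearly $\updim f(A)\geq s$. By Borel--Cantelli and~\eqref{eq:small}, a.s.\ for all large $n$ the set $(\bX+f)(4^{-n}+F_n)$ meets at most $Cr^{-s'}$ cubes of each side $r\leq1$, and lies within $C4^{-n/3}$ of the origin. So only $O(\log r^{-1})$ of these sets reach distance $r$ from the origin. The exceptional values of $n$ contribute finitely many points.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:optimal}(b)}]
Fix $n$, and apply Claim~\ref{cl:block} in $\R^d$ with $\eta=1/(n+1)$. Put
\[
a=\min\{d,d-\delta+3\eta\}>0,\qquad\rho=\epsilon^{a/(d+1)},\qquad E=\epsilon\Z^{d+1}\cap[0,\rho)^{d+1}.
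\]
For each $x\in\Lambda_\epsilon\cap[0,4^{-n})^d$, replace $\tau(x)$ by $\#E$ distinct times just to its right, and let $f_n$ take the values $(x,e)$, $e\in E$, at these times. This defines $F_n$ and $f_n$, and
\[
N(f_n(F_n),\epsilon)\geq4^{-nd}\epsilon^{-(2d+1-a)}.
\]
We have $(\bX+f_n)(F_n)\subseteq\Gamma'\times E$, where $\Gamma'$ lies in $\R^d$ or $\R^{d+1}$. If the new times are close enough to the old ones, then with probability tending to $1$ as $\epsilon\to0$, the set $\Gamma'$ has diameter at most $C$ and $N(\Gamma',\epsilon)\leq C\epsilon^{-a}=C\rho^{-(d+1)}$. On this event
\[
N(\Gamma'\times E,r)\leq C\cdot\begin{cases}r^{-(d+1)}&\text{if }\rho\leq r\leq1,\\ \rho^{-(d+1)}(\rho/r)^{d+1}&\text{if }\epsilon\leq r\leq\rho,\\ \rho^{-(d+1)}(\epsilon/r)^{d+1}(\rho/\epsilon)^{d+1}&\text{if }r\leq\epsilon,\end{cases}
\]
which equals $Cr^{-(d+1)}$ in every case. Taking $\epsilon=\epsilon_n$ small enough, we can apply Claim~\ref{cl:glue} in $\R^{2d+1}$ with $s=d+1+\delta$ and $s'=d+1$. Since $\updim G_A(f)\geq\updim f(A)$, Theorem~\ref{thm:main} gives equality in both cases.
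\end{proof}

Without the extra coordinates there is still some loss whenever $\delta>0$.

\begin{proposition}\label{pro:upperloss}
If $\delta>0$, then there are a compact $A$ and a continuous $f:[0,1]\to\R^d$ with $\updim(\bX+f)(A)<\updim f(A)$ a.s.
\end{proposition}

\begin{proof}[{\bf Proof}]
Apply Claim~\ref{cl:block} with $\eta=\min\{\delta,1\}/5$, so that $\E N(\Gamma,\epsilon)\leq\epsilon^{-d+3\eta}$. Put $b=\eta/3$ and $s=d(1-b)$, and let $\rho\in[\epsilon^b,2\epsilon^b)$ be a power of $2$. By~\eqref{eq:small}, the event $H=\{\sup_{t\leq\epsilon^\eta}|\bX_t|\leq\rho\}$ has probability tending to $1$ as $\epsilon\to0$.

The $\rho$-cubes divide $\Lambda_\epsilon$ into $\rho^{-d}$ pieces of $(\rho/\epsilon)^d\geq\epsilon^{-s}$ points each, and they divide $\Gamma$ accordingly. On $H$, an $\epsilon$-cube meets at most $C$ pieces of $\Gamma$. So we can fix one piece $\Gamma'$ with $\E[N(\Gamma',\epsilon);H]\leq C\epsilon^{-s+3\eta}$. With probability tending to $1$, the event $H$ holds and $N(\Gamma',\epsilon)\leq\epsilon^{-s+\eta}$.

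On this event $\Gamma'$ has diameter at most $C\rho$ and at most $C\epsilon^{-s}$ points. In the graph case its time coordinates lie in $[0,2\epsilon]$. Hence $N(\Gamma',\epsilon^x)\leq C\epsilon^{-g(x)}$ for all $x\geq0$, where
\[
g(x)=\begin{cases}\min\{d(x-b)^+,\ s-\eta\}&\text{if }x\leq1,\\ \min\{s-\eta+(d+1)(x-1),\ s\}&\text{if }x\geq1.\end{cases}
\]
The function $g(x)/x$ is continuous, is strictly less than $s$, and tends to $0$ at $0$ and at $\infty$. So its maximum $s'$ is less than $s$. Translate the chosen piece of $\Lambda_\epsilon$ to the origin, and apply Claim~\ref{cl:glue} along a sufficiently fast decreasing sequence of scales.
\end{proof}

\section{The sector condition}\label{sec:sector}

To prove Theorem~\ref{thm:sector} it remains to relate $M_X$ to $\Psi$. For the upper bound we let time be complex, as in Stein's treatment of symmetric semigroups~\cite{Stein}.

\begin{lemma}\label{lem:analytic}
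Let $K\geq1$, $0<T\leq1$ and $\epsilon\leq1/2$. If $|I(\xi)|\leq K(T^{-1}+R(\xi))$ whenever $|\xi|_\infty\leq1/\epsilon$, then $M_X([0,T],\epsilon)\leq CK\log^2\epsilon^{-1}$, where $C$ depends only on the law of $X$.
\end{lemma}

\begin{proof}[{\bf Proof}]
For complex $z$ put
\[
g_z(x)=(2\pi)^{-d}\int e^{-i\xi\cdot x}\hat\phi(\epsilon\xi)e^{-z\Psi(\xi)}d\xi.
\]
This is entire in $z$. For real $t\geq0$ it is the probability density $\epsilon^{-d}\E\phi((x-X_t)/\epsilon)$, so $\P(X_t\in Q)\leq C\epsilon^dg_t(x)$ for all $x\in Q$. By Claim~\ref{cl:M}(c),
\begin{equation}\label{eq:sobolev}
M_X([0,T],\epsilon)\leq C\int_{D_\epsilon}\sup_{t\leq T}g_t(x)\,dx\leq C+C\int_0^T\|\partial_tg_t\|_{L^1(D_\epsilon)}\,dt.
\end{equation}

Fix $0<t\leq T$ and a function $h$ with $|h|\leq1$, and set
\[
F(w)=\int_{D_\epsilon}h(x)\,g_{t+wt/(2K)}(x)\,dx,\qquad|w|\leq1.
\]
Then $|F|\leq1$ on $[-1,1]$. For $z=t+wt/(2K)$ and $|\xi|_\infty\leq1/\epsilon$ we have
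\[
\operatorname{Re}(z\Psi)\geq\frac{tR}2-\frac{t|I|}{2K}\geq-\frac12.
\]
By Cauchy--Schwarz and Plancherel, $|F|\leq H:=C\epsilon^{-d}$ on the unit disc, and we may assume $H\geq e$. On each half disc, the harmonic function $\frac2\pi\bigl|\arg\frac{1+w}{1-w}\bigr|$ equals $0$ on the diameter and $1$ on the arc, and is at most $2|w|$. The maximum principle for $\log|F|$ gives $|F(w)|\leq H^{2|w|}$. Cauchy's estimate on the circle $|w|=1/\log H$ then gives $|F'(0)|\leq e^2\log H$. Taking the supremum over $h$, we obtain
\[
\|\partial_tg_t\|_{L^1(D_\epsilon)}\leq CKt^{-1}\log\epsilon^{-1}.
\]
Since $|\Psi(\xi)|\leq C(1+|\xi|^2)$, Plancherel also bounds this norm by $C\epsilon^{-d-2}$. In~\eqref{eq:sobolev} we use the second bound for $t\leq\epsilon^{d+2}$ and the first for larger $t$.
\end{proof}

Conversely, one frequency at which the condition fails is enough to make $M_X$ large.

\begin{lemma}\label{lem:frequency}
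Let $K\geq1$, and suppose that $|I(\xi)|>KR(\xi)$. Then
\[
M_X\bigl([0,1/|I(\xi)|],\epsilon\bigr)\geq\frac{\sqrt K}{20}\qquad\text{for }\epsilon=\frac1{\sqrt{dK}\,|\xi|}.
\]
\end{lemma}

\begin{proof}[{\bf Proof}]
Write $I=I(\xi)$ and $R=R(\xi)$. For $t\leq1/|I|$,
\[
\E|e^{i\xi\cdot X_t}-e^{-itI}|^2=2(1-e^{-tR})\leq2/K.
\]
So with probability at least $1/2$, $X_t$ lies in $E_t=\{x:|e^{i\xi\cdot x}-e^{-itI}|\leq2/\sqrt K\}$. Let $t_j=10j/(\sqrt K|I|)$ for integers $0\leq j\leq\sqrt K/10$. The points $e^{-it_jI}$ are more than $5/\sqrt K$ apart, while $e^{i\xi\cdot x}$ varies by at most $1/\sqrt K$ on an $\epsilon$-cube. Hence no cube meets two of the sets $E_{t_j}$, and each $j$ contributes at least $1/2$ to $M_X$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:sector}}]
Statements (i) and (ii) are equivalent by Theorem~\ref{thm:main}, Theorem~\ref{thm:optimal}(a) and Proposition~\ref{pro:upperloss}.

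If (iii) holds, apply Lemma~\ref{lem:analytic} with $K=C\epsilon^{-\eta}$, taking $T=1$ for images and $T=\epsilon$ for graphs. Since $\eta$ is arbitrary, (ii) follows.

If (iii) fails, then for some $\eta>0$ there are arbitrarily large $\xi$ with $|I(\xi)|\geq K(1+R(\xi))$, where $K=|\xi|^\eta$. As $1/|I(\xi)|\leq1$, Lemma~\ref{lem:frequency} gives $\Delta(X)\geq\eta/(2+\eta)$. If the version for graphs fails, we may also assume that $|I(\xi)|\geq K|\xi|$. Then $1/|I(\xi)|\leq\epsilon$ once $K\geq d$, and so $\Delta_G(X)\geq\eta/(2+\eta)$.
\end{proof}

\section{A universal bound}\label{sec:universal}

Put $\beta=2-2^{1-d}$. The upper bounds of Theorem~\ref{thm:universal} follow by scaling from one uniform estimate.

\begin{proposition}\label{pro:universal}
For each $\eta\in(0,1)$ there is $C=C(d,\eta)$ such that every L\'evy process in $\R^d$ with $\E|X_1|^2\leq1$ satisfies $M_X([1,2],\epsilon)\leq C\epsilon^{-\beta-2\eta}$ for all $\epsilon\leq1$.
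\end{proposition}

\begin{proof}[{\bf Proof of the upper bounds in Theorem~\ref{thm:universal}}]
Removing the jumps larger than $1$ and multiplying by a constant change $M_X$ by bounded factors, so we may assume $\E|X_1|^2\leq1$. For $s\leq1$ the process $s^{-1/2}X_{st}$ satisfies the same bound. Hence $M_X([0,\epsilon^2],\epsilon)\leq C$ by Claim~\ref{cl:M}(c), and $M_X([s,2s],\epsilon)\leq C(\sqrt s/\epsilon)^{\beta+2\eta}$ for $\epsilon^2\leq s\leq1$. Summing over $s=2^i\epsilon^2$ gives
\[
M_X([0,T],\epsilon)\leq C(\sqrt T/\epsilon)^{\beta+2\eta}\qquad\text{for }\epsilon^2\leq T\leq1.
\]
Taking $T=1$ and $T=\epsilon$, we get $\Delta(X)\leq\beta$ and $\Delta_G(X)\leq\beta/2$.
\end{proof}

The idea behind the proposition is as follows. Most jumps of $X$ lie in a generalised arithmetic progression, over which $X_t$ is well spread. Modulo the progression, $X$ follows a deterministic curve made of sawtooth functions, one for each generator. This curve can meet many cubes only if several sawtooth functions are fast. In that case the progression is large, and only a few disjoint translates of it fit into a bounded ball.

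The progression is supplied by Freiman's theorem (see~\cite{Bilu} and~\cite[Section~3]{NV}; for the passage to a progression whose double is proper, see~\cite{TV}).

\begin{theorem}[Freiman]\label{thm:freiman}
Let $\B=-\B$ be a finite subset of $\Z^d$ with $0\in\B$ and $\#(\B+\B)\leq C_0\#\B$. Then there are $x_1,\dots,x_k\in\Z^d$ and positive integers $L_1,\dots,L_k$ such that, with
\[
P(u)=\Bigl\{\sum_jm_jx_j:\ m_j\in\Z,\ |m_j|\leq uL_j\Bigr\},
\]
we have $\B\subseteq P(1)$, and each element of $P(2)$ has a unique representation with $|m_j|\leq2L_j$. Moreover $k\leq C_1$ and $\prod_j(2L_j+1)\leq C_1\#\B$, where $C_1\geq1$ depends only on $C_0$.
\end{theorem}

Steps 2 and 3 below adapt the method of Hal\'asz~\cite{Halasz} and Nguyen and Vu~\cite{NV} for the Littlewood--Offord problem. A related structure theorem for symmetric random walks is due to Tao~\cite{Tao}.

\begin{proof}[{\bf Proof of Proposition~\ref{pro:universal}}]
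All constants depend only on $d$ and $\eta$. Write $n=1/\epsilon$. By Claim~\ref{cl:M}(a) and (c), $M_X([1,2],\epsilon)\leq Cn^d$, so we may assume that $n$ is large.

We may also assume that
\[
\Psi(\xi)=-ib\cdot\xi+\int(1-e^{i\xi\cdot x}+i\xi\cdot x)\,\nu(dx),\qquad|b|^2+\int|x|^2\nu(dx)\leq1,
\]
where $\nu$ is supported on finitely many rational points. Indeed, approximate the Gaussian part by small symmetric jumps and the jump integral by Riemann sums. This gives processes $X^{(i)}$ of the above form with $X^{(i)}_t\to X_t$ in law for all $t$. Then $\P(X_t\in Q)\leq\liminf_i\P(X^{(i)}_t\in3Q)$, and Fatou's lemma gives $M_X\leq3^d\liminf_iM_{X^{(i)}}$.

Thus $\nu$ is supported on a lattice $h\Z^d$, where $h>0$ may be taken as small as we like. No constant below depends on $h$.

\emph{Step 1: a time scale.} Let $W(t)=\int_{[-n,n]^d}e^{-tR(\xi)}d\xi$. Since $R(\xi)\leq|\xi|^2/2$, we have $c\leq W(t)\leq(2n)^d$ for $t\leq1$. Fix a constant $a\geq2$ so large that $K=a^{(d+1)/\eta}$ satisfies $(1+2\log K)/a\leq2^{-9}$. There is $T\in[n^{-\eta},1]$ with
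\begin{equation}\label{eq:W}
W(T/a)\leq KW(T).
\end{equation}
Otherwise, iterating over $T=a^{-i}$ for $0\leq i\leq\eta\log_an$ would give $(2n)^d\geq cn^{d+1}$, which is false for large $n$. Put $q=\epsilon^dW(T)\geq cn^{-d}$. By~\eqref{eq:ess1},
\begin{equation}\label{eq:q}
\P(X_t\in Q)\leq Cq\qquad\text{for all }t\geq T\text{ and all }\epsilon\text{-cubes }Q.
\end{equation}

\emph{Step 2: a set with small doubling.} Let $\sigma$ be the probability measure on $[-n,n]^d$ with density $e^{-TR}/W(T)$, and define
\[
\|x\|^2=|x|^2+\int(1-\cos\xi\cdot x)\,\sigma(d\xi).
\]
Since $1-\cos\theta=|1-e^{i\theta}|^2/2$, we have $\|x+y\|\leq\|x\|+\|y\|$. Also $\|{-x}\|=\|x\|$ and $|x|\leq\|x\|\leq Cn|x|$. By Jensen's inequality and~\eqref{eq:W}, $\exp(\frac T2\int R\,d\sigma)\leq W(T/2)/W(T)\leq K$. Hence
\begin{equation}\label{eq:norm}
\int\|x\|^2\nu(dx)\leq1+\int R\,d\sigma\leq\frac{1+2\log K}T.
\end{equation}
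Choose a constant $c_0\leq1$ such that $\|x\|\leq1/16$ on $[0,c_0\epsilon]^d$, take $h\leq c_0\epsilon$, and set
\[
\B=\{x\in h\Z^d:\|x\|\leq1/8\},\qquad U=h\Z^d\cap[0,c_0\epsilon]^d.
\]
Then $\#U\geq(c_0\epsilon/h)^d$. For any finite $E\subseteq h\Z^d$, choosing one point of $E$ in each cube that it meets shows that
\begin{equation}\label{eq:thicken}
\#(E+U)\geq2^{-d}N(E,\epsilon)\,\#U.
\end{equation}
We claim that
\begin{equation}\label{eq:doubling}
c\,\#U/q\leq\#\B\leq\#(\B+\B)\leq C\,\#U/q.
\end{equation}

For the lower bound, let $V=\til X_{T/(2a)}$. It takes values in $h\Z^d$ and has characteristic function $e^{-TR/a}$. Thus
\[
\E\|V\|^2=\frac Ta\int|x|^2d\nu+\int(1-e^{-TR/a})\,d\sigma\leq\frac Ta\int\|x\|^2d\nu\leq2^{-9},
\]
and $\P(\|V\|\leq1/16)\geq1/2$. By~\eqref{eq:ess1} and~\eqref{eq:W}, $V$ lies in any given cube with probability at most $Cq$. So $E=\{x\in h\Z^d:\|x\|\leq1/16\}$ meets at least $c/q$ cubes. Since $E+U\subseteq\B$, the lower bound follows from~\eqref{eq:thicken}.

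For the upper bound, the Fourier transform of $\sigma$ is at least $3/4$ on $\{\|x\|\leq1/2\}$. By Plancherel, this set has volume at most $C/W(T)=C\epsilon^d/q$. It contains $\B+\B+[0,h)^d$, which proves~\eqref{eq:doubling}.

\emph{Step 3: the progression.} By~\eqref{eq:doubling} we can apply Theorem~\ref{thm:freiman} to $\B$ in $h\Z^d$. Let $m_j(x)$ be the coordinates of $x\in\B$ in $P(1)$. Uniqueness in $P(2)$ gives $m_j(x+y)=m_j(x)+m_j(y)$ whenever $x,y,x+y\in\B$. We need four consequences.

First, a non-zero $x\in\B$ has its first $\lfloor1/(8\|x\|)\rfloor$ multiples in $\B$, and their coordinates are at most $L_j$ in absolute value. So
\begin{equation}\label{eq:coord}
|m_j(x)|\leq16L_j\|x\|\qquad\text{for }x\in\B.
\end{equation}

Second, suppose that $L_j\geq C_1$. Some line of $P(1)$ in the direction $x_j$ contains at least $(2L_j+1)/C_1\geq L_j/C_1+1$ points of $\B$. Since $\B$ has diameter at most $1/4$,
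\begin{equation}\label{eq:gen}
|x_j|\leq C/L_j\qquad\text{if }L_j\geq C_1.
\end{equation}

Third, take $h$ so small that $16n\|he_i\|<1$ for all standard basis vectors $e_i$. If $L_j\leq n$, then $m_j(he_i)=0$ by~\eqref{eq:coord}, and by additivity $m_j$ vanishes on $U$. Hence $\prod_{L_j>n}(2L_j+1)\geq\#U$. As the full product is at most $C\#U/q$,
\begin{equation}\label{eq:volume}
\prod_{L_j\leq n}L_j\leq C/q.
\end{equation}

Fourth, $P(u)+U\subseteq P(u+1)$, so~\eqref{eq:thicken} and~\eqref{eq:doubling} give
\begin{equation}\label{eq:cover}
N(P(u),\epsilon)\leq Cu^k/q\qquad\text{for }u\geq1.
\end{equation}

\emph{Step 4: the deterministic curve.} Let $\nu_0$ be the restriction of $\nu$ to $\{\|x\|\leq1/(16C_1)\}$, and let $Y$ be $X$ minus the sum of its jumps outside this set. By~\eqref{eq:norm}, those jumps have rate at most $C/T$. So Claim~\ref{cl:M}(a) and (b), together with~\eqref{eq:q}, give
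\begin{equation}\label{eq:Y}
M_X([1,2],\epsilon)\leq Cn^\eta M_Y([T,2T],\epsilon),\qquad\P(Y_t\in Q)\leq Cq\ \text{ for }t\in[T,2T].
\end{equation}
By~\eqref{eq:coord}, $m_j$ vanishes on the support of $\nu_0$ if $L_j<C_1$. Therefore
\[
Y_t=b't+\sum_{L_j\geq C_1}Z_j(t)\,x_j,\qquad Z_j(t)=\sum_{s\leq t}m_j(Y_s-Y_{s-})-v_jt,
\]
where $v_j=\int m_j\,d\nu_0$ and $b'=b-\int x\,d(\nu-\nu_0)$. By Cauchy--Schwarz, $|b'|\leq C/T$. Because $m_j$ takes integer values, \eqref{eq:norm} and~\eqref{eq:coord} yield the key bound
\begin{equation}\label{eq:speed}
|v_j|\leq\int m_j^2\,d\nu_0\leq CL_j^2/T.
\end{equation}
Writing $\{\cdot\}$ for the fractional part, define
\[
\gamma(t)=b't-\sum_{L_j\geq C_1}\{v_jt\}\,x_j,\qquad\cM=\min\bigl\{qn^d,\ N(\gamma[0,2T],\epsilon)\bigr\}.
\]

We have $|m_j|\leq L_j$, and $e^y-1-y\leq y^2$ for $|y|\leq1$. So~\eqref{eq:speed} gives $\E e^{\pm Z_j(t)/L_j}\leq C$ for $t\leq2T$. Hence, for each integer $u\geq1$, with probability at least $1-Ce^{-u}$ we have $|Z_j(t)|\leq(u-1)L_j$ for all $j$. Now $Z_j(t)+\{v_jt\}$ is an integer. Using also~\eqref{eq:gen}, we see that on this event $Y_t$ belongs to
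\[
E_u=\bigl(\gamma[0,2T]+P(u)\bigr)\cap\{y:|y|\leq Cu\}.
\]
By~\eqref{eq:cover}, $N(E_u,\epsilon)\leq Cu^{C}\cM/q$. Group the cubes according to the first $E_u$ that they meet; a cube that meets none has probability zero. With~\eqref{eq:Y} and $q\geq cn^{-d}$ we obtain
\[
M_Y([T,2T],\epsilon)\leq\frac{C\cM}q\sum_{u\geq1}u^C\min\{q,e^{-u}\}\leq C(\log n)^C\cM.
\]
It remains to show that $\cM\leq Cn^\beta$.

\emph{Step 5: counting.} Relabel so that $L_1\leq\dots\leq L_p$ are the lengths that lie in $[C_1,n]$. Put $L_0=1$ and $w_j=n/L_j\in[1,n]$ for $0\leq j\leq p$.

Fix $0\leq i\leq p$. By~\eqref{eq:gen} and~\eqref{eq:speed}, the curve $b't-\sum_{j=1}^i\{v_jt\}x_j$, $t\leq2T$, consists of at most $CL_i^2$ segments of total length at most $CL_i$. So it meets at most $C(L_i^2+nL_i)\leq Cn^2/w_i$ cubes. Each remaining term of $\gamma$ stays on a segment of length $C/L_j$. This segment meets at most $Cw_j$ cubes if $L_j\leq n$, and at most $C$ cubes otherwise. Together with~\eqref{eq:volume}, this gives a constant $C_2$ with
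\[
\cM\leq C_2\frac{n^2}{w_i}\prod_{j=i+1}^pw_j\quad(0\leq i\leq p),\qquad\cM\leq C_2\,n^d\prod_{j=1}^p\frac{w_j}n.
\]
Let $\theta=C_2n^2/\cM$, and let $\Pi_l=w_{p-l+1}\cdots w_p$, with $\Pi_0=1$. The first family of bounds says that $w_{p-l}\leq\theta\Pi_l$ for $0\leq l\leq p$. So $\theta\geq1$ and $\Pi_{l+1}\leq\theta\Pi_l^2$, and by induction
\[
\theta\Pi_l\leq\theta^{2^l}\qquad(0\leq l\leq p).
\]
If $p\leq d-1$, then $n=w_0\leq\theta\Pi_p\leq\theta^{2^{d-1}}$. If $p\geq d$, we keep only the last $d-1$ factors of the product in the second bound. This gives $n^2/\theta\leq n\Pi_{d-1}$, and again $n\leq\theta^{2^{d-1}}$. In both cases $\cM=C_2n^2/\theta\leq C_2n^{2-2^{1-d}}$.
\end{proof}

\section{Example}\label{sec:example}

We finish the proof of Theorem~\ref{thm:universal} by constructing a process with $\Delta(X)=\beta$ and $\Delta_G(X)=\beta/2$. A compensated Poisson process with jumps of size $a$ moves deterministically modulo $a$, like the hand of a clock. We give each coordinate one hand, and let each hand complete a turn in the shortest time that the previous one can resolve.

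Given $w,T\in(0,1]$ and $n\geq2^{2^{d-1}}$, put $p_1=T$ and, for $1\leq j\leq d$,
\[
\epsilon=\frac{\sqrt{wT}}{10n},\qquad u_j=n^{2^{1-j}}\geq2,\qquad a_j=10\epsilon u_j,\qquad p_{j+1}=\frac{p_j}{u_j}.
\]
Then $a_j^2/p_j=w$ for each $j\leq d$, and $p_{d+1}=Tn^{-\beta}$. Let $\Pi_1,\dots,\Pi_d$ be independent Poisson processes of rate $1$. The \emph{clock} with parameters $(w,T,n)$ is the process in $\R^d$ with coordinates
\[
a_j\bigl(\Pi_j(t/p_j)-t/p_j\bigr),\qquad1\leq j\leq d.
\]
Each coordinate is centred and has variance $wt$.

Let $X$ be the sum of independent clocks with parameters $(w_l,T_l,n_l)$ and scales $\epsilon_l$, where $w_1=1$ and $w_{l+1}=\min\{w_l/2,\epsilon_l^2/(4d)\}$. The series converges in $L^2$ and defines a L\'evy process.

\begin{claim}
The numbers $T_l$ and $n_l$ can be chosen so that $\Delta(X)\geq\beta$ and $\Delta_G(X)\geq\beta/2$.
\end{claim}

\begin{proof}[{\bf Proof}]
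Suppose that the first $l-1$ clocks have been chosen, and drop the index $l$. Their sum is a compound Poisson process minus $bt$, for some $b\in[0,\infty)^d$. With some probability $\kappa>0$ it has no jump in $[0,1]$. We require $T$ to be so small that $b_j\leq\frac12\sqrt{w/T}$ for all $j$. Since $a_j/p_j=w/a_j\geq w/a_1=\sqrt{w/T}$, the speeds $v_j=b_j+a_j/p_j$ satisfy
\[
\frac{a_j}{p_j}\leq v_j\leq\frac{3a_j}{2p_j}.
\]
However the later clocks are chosen, their sum has second moment at most $\epsilon^2/2$ at each time $t\leq1$. So with probability at least $\kappa/2$, $X_t$ is within distance $\epsilon$ of the shifted lattice
\[
\mathcal L_t=\prod_{j=1}^d(a_j\Z-v_jt).
\]

Let $p_{d+1}\leq t-s\leq T/2$, and choose $j$ with $p_{j+1}/2\leq t-s\leq p_j/2$. Then $v_j(t-s)$ lies in $[a_j/(2u_j),3a_j/4]$. Its distance from $a_j\Z$ is therefore at least $a_j/(2u_j)=5\epsilon$, and no $\epsilon$-cube comes within distance $\epsilon$ of both $\mathcal L_s$ and $\mathcal L_t$. Using the multiples of $p_{d+1}$ in $[0,T/2]$, we get
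\[
M_X([0,T],\epsilon)\geq\kappa n^\beta/4.
\]

For odd $l$, fix $T$ and take $n$ so large that this is at least $\epsilon^{-\beta+1/l}$. For even $l$, set $T=w/(100n^2)$, which makes $\epsilon=T$. Then take $n$ so large that $T$ is as small as required and $\kappa n^\beta/4\geq\epsilon^{-\beta/2+1/l}$. Since $\epsilon_l\to0$, the claim follows.
\end{proof}

\end{document}
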